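\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nrd}{\mathrm{Nrd}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Embeddings of fields with involution]{An elementary proof of the
local-global principle for embeddings of fields with involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Prasad and Rapinchuk on the
local-global principle for embedding a global field with involution into a
central simple algebra with a unitary or orthogonal involution. The arithmetic
input consists of weak approximation in vector spaces, the norm theorem and
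reciprocity law for quadratic extensions, and the theorems of
Brauer--Hasse--Noether and Hasse--Minkowski. No Galois cohomology, algebraic
groups or Clifford algebras are used, and the Hasse principles that we need for
hermitian and skew-hermitian forms are proved along the way.
\end{abstract}

\maketitle

\section{Introduction}\label{S:I}

Let $L$ be a global field, $A$ a central simple $L$-algebra of dimension $n^2$,
and $\tau$ an involution of $A$. Denote by $K$ the fixed field of $\tau$ in
$L$. For involutions of the first kind ($K=L$) the characteristic is assumed to
be different from $2$; for those of the second kind it is arbitrary. Let $E/L$
be a field extension of degree $n$, with an automorphism $\sigma$ of order two
that agrees with $\tau$ on $L$. An \emph{embedding}
$(E,\sigma)\hookrightarrow(A,\tau)$ is an injective homomorphism of
$L$-algebras $\iota\colon E\to A$ such that $\iota\circ\sigma=\tau\circ\iota$.
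Tensoring with the completion $K_v$ at a place $v$ of $K$, we get the notion of
an embedding $(E_v,\sigma)\hookrightarrow(A_v,\tau)$. Our purpose is to give a
simple proof of Theorem A of Prasad and Rapinchuk \cite{PR}.

\begin{thmA}
Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(i)] $\tau$ is of the second kind;
\item[(ii)] $\tau$ is orthogonal and $A=M_n(K)$;
\item[(iii)] $\tau$ is orthogonal and $A=M_m(D)$, with $m$ odd and $D$ a
quaternion division algebra.
\end{enumerate}
If $(E_v,\sigma)$ embeds into $(A_v,\tau)$ for every place $v$ of $K$, then
$(E,\sigma)$ embeds into $(A,\tau)$.
\end{thmA}

In \cite{PR}, case (i) is deduced from a multinorm principle, real
approximation in a torus, Eichler's norm theorem and the Hasse principle for
special unitary groups. Cases (ii) and (iii) depend on the formulas of
\cite{BCM} for the Hasse invariants and Clifford algebras of trace forms, and
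(iii) also on the classification of involutions by Lewis and Tignol \cite{LT}.
In characteristic $\ne2$ there are two later proofs. Lee \cite{Lee} constructed
a homogeneous space of oriented embeddings and applied Borovoi's theorem on the
Brauer--Manin obstruction. Bayer-Fluckiger, Lee and Parimala \cite{BLP1,BLP2}
computed the obstruction for all \'etale algebras $E$, again using the formulas
of \cite{BCM}, and recovered Theorem A; for the split orthogonal case see also
\cite{B}. These papers contain much more than Theorem A, which is our only
concern here.

Our argument runs as follows. Put $F=E^\sigma$. An embedding amounts to a
solution $(a,h)\in F^\times\times A^\times$ of an equation $ga=\tau(h)h$, where
$g$ is fixed. Since $E$ is a field, we can choose $a$ so that the equation for
$h$ is solvable at all places except one finite place $v_0$ (\S\ref{S:G}). We
then show that \emph{the place $v_0$ does not matter} for an equation
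$s=\tau(h)h$. Hence there is no need to know how the invariants of $ga$ vary
with $a$. In case (iii) the local solutions must also have the same reduced
norm. This is a question of signs, which we settle by composing some of the
local embeddings with $\sigma$.

Several ideas are borrowed. The equation and the use of an auxiliary place come
from \cite[Theorem 3.2 and \S\S 6, 7]{PR}; see also \cite[\S2.5]{K}. The sign
in case (iii) is an elementary version of the orientation of \cite{Lee}. Its
expression by a Pfaffian, and the effect of $\sigma$ on it, are found in
\cite[\S2]{BLP1}. Propositions \ref{P:U} and \ref{P:O} are forms of classical
Hasse principles, due to Landherr \cite{La} and to Kneser and Springer
\cite[Ch.\,5]{K}. We prove both, in about a page each. For the first we use a
fibration over a line to reach an element which is a norm in the commutative
algebra that it generates. For the second we follow the classical induction on
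the rank, and get the isotropy from the decomposition of a form over a
quadratic subfield that underlies Lewis's exact sequence \cite{Le}.

\medskip

{\bf Notation.} The letter $v$ denotes a place of $K$, and $\cO_v$ is the
valuation ring of $K_v$ when $v$ is finite. ``Almost all'' means all but
finitely many. For a $K$-vector space $R$ we write $R_v=R\otimes_KK_v$. If $k$
is a finite extension of $K$, separable or not, then $k_v=\prod_{w|v}k_w$. An
element $s\in A^\times$ is a \emph{hermitian square} (resp., a hermitian square
\emph{at} $v$) if $s=\tau(h)h$ with $h$ in $A^\times$ (resp., in $A_v^\times$).
These properties are unchanged when $s$ is replaced by $\tau(x)sx$, with
$x\in A^\times$.

\section{On norms, forms and commutative subalgebras}\label{S:E}

We use the following classical facts about a global field $k$; see
\cite[Ch.\,VII]{CF} and \cite[\S\S 63, 66, 71]{OM}.

\begin{enumerate}
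\item[(B)] A central simple $k$-algebra is split at almost all places. If it is
split at all places, then it is split.

\item[(N)] Let $k'/k$ be a separable quadratic field extension. Infinitely many
places of $k$ do not split in $k'$, and the sequence
\[
1\to k^\times/N(k'^\times)\to\bigoplus_w k_w^\times/N((k'\otimes_kk_w)^\times)
\to\Z/2\Z\to0
\]
is exact. The summand at $w$ is trivial if $w$ splits, and maps isomorphically
onto $\Z/2\Z$ otherwise. In particular, an element which is a local norm at all
places but possibly one is a norm. Also, if $w_0$ does not split, then
$k^\times$ maps onto the sum over $w\ne w_0$.

\item[(Q)] Let $\mathrm{char}\,k\ne2$. A nondegenerate quadratic form of
dimension $\geqslant5$ which is indefinite at all real places is isotropic. Two
nondegenerate quadratic forms which are isometric at all places, except
possibly one finite place, are isometric.
\end{enumerate}

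The last assertion is the Hasse--Minkowski theorem with one place omitted. The
determinants agree by (N), and the Hasse invariants at the omitted place agree
by Hilbert reciprocity, so the forms are isometric there too.

Recall that a splitting field of degree $n$ of a central simple algebra of
degree $n$ embeds into that algebra. We also need a well-known form of the
Skolem--Noether theorem.

\begin{lemma}\label{L:SN}
Let $B$ be a central simple algebra of degree $n$ over a field $k$, and let
$R=\prod R_i$ be an $n$-dimensional subalgebra, the $R_i$ being fields. Then
each $R_i$ splits $B$, the algebra $R$ is its own centralizer, and all
embeddings of $R$ into $B$ are conjugate.
\end{lemma}

\begin{proof}
An embedding makes $B$ a module over $\prod R_i\otimes_kB^{\mathrm{op}}$. The
$R_i$-dimension of the $i$-th component is a positive multiple of $n$, and it
equals $n$ because $\dim_kB=n\dim_kR$. So $R_i\otimes_kB^{\mathrm{op}}$ is
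split and the component is its simple module. Thus the module $B$ has
endomorphism ring $R$, and its isomorphism class is independent of the
embedding. Since the endomorphisms of the right $B$-module $B$ are the left
multiplications, the lemma follows.
\end{proof}

Let $S_0$ be the finite set of places $v$ that are archimedean, ramified in
$L$, or such that $A_v\not\simeq M_n(L_v)$. Fix a $K$-basis of $A$ and, for
finite $v$, let $\Lambda_v$ be its $\cO_v$-span. For almost all $v$ this is a
$\tau$-stable maximal order of $A_v$, and a given element of $A^\times$ lies in
$\Lambda_v^\times$ for almost all $v$.

\begin{lemma}\label{L:loc}
Let $s\in A^\times$ be $\tau$-symmetric.
\begin{enumerate}
\item[(1)] If $\tau$ is of the second kind, $v\notin S_0$, and $\Nrd(s)$ is a
norm from $L_v$, then $s$ is a hermitian square at $v$.
\item[(2)] If $\tau$ is orthogonal and $\Nrd(s)\in K^{\times2}$, then $s$ is a
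hermitian square at almost all $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v$ splits in $L$, then $A_v=B\times B^{\mathrm{op}}$ with the exchange
involution, and $s=(x,x)=\tau(h)h$ for $h=(x,1)$. Otherwise
$\tau(x)=P^{-1}\bar x^{t}P$ for a hermitian matrix $P$ over $L_v$, and we must
show that the forms $P$ and $Ps$ are isometric. They have the same determinant
modulo norms, and this suffices. Indeed, units are norms, so every
nondegenerate form is diagonalizable with entries $1$ or a uniformizer $\pi$,
and both $\langle1,1\rangle$ and $\langle\pi,\pi\rangle$ are hyperbolic.

(2) For almost all $v$, the residue characteristic is odd,
$\Lambda_v=M_n(\cO_v)$ is $\tau$-stable, and $s\in\Lambda_v^\times$. Write
$\tau(x)=P^{-1}x^tP$ with $P$ symmetric. As $P$ normalizes $\Lambda_v$, we can
scale it to lie in $\GL_n(\cO_v)$. Then $P$ and $Ps$ are unimodular quadratic
forms with the same determinant modulo squares, so they are isometric.
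\end{proof}

\section{Embeddings and hermitian squares}\label{S:G}

\emph{From now on we assume that $(E_v,\sigma)$ embeds into $(A_v,\tau)$ for
every $v$.} By Lemma \ref{L:SN}, every completion of $E$ splits $A$. By (B), so
does $E$. We may therefore regard $E$ as a subfield of $A$, not necessarily
stable under $\tau$. Set $F=E^\sigma$.

\begin{prop}\label{P:eq}
There is a $\tau$-symmetric $g\in A^\times$ such that $\tau(x)g=g\sigma(x)$ for
all $x\in E$. The embeddings $(E,\sigma)\hookrightarrow(A,\tau)$ are the maps
$x\mapsto hxh^{-1}$, where $(a,h)\in F^\times\times A^\times$ is a solution of
\begin{equation}\label{E:main}
ga=\tau(h)h.
\end{equation}
The same holds over every $K_v$.
\end{prop}

\begin{proof}
By Lemma \ref{L:SN}, every algebra embedding of $E$ into $A$ has the form
$x\mapsto hxh^{-1}$. It respects the involutions if and only if $\tau(h)h$ lies
in
\[
\Sigma=\{s\in A\mid \tau(s)=s,\ \ \tau(x)s=s\sigma(x)\text{ for all }x\in E\}.
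\]
The same is true over $K_v$. Since $\Sigma$ is defined by $K$-linear equations
and local embeddings exist, there is a nonzero $g\in\Sigma$. Lemma \ref{L:SN},
applied to the embedding $\tau\circ\sigma$, shows that the solutions of
$\tau(x)s=s\sigma(x)$ form a set $g_0E$ with $g_0\in A^\times$. Hence $g$ is
invertible and this set is $gE$. Finally, $\tau(gx)=g\sigma(x)$ for $x\in E$,
so $\Sigma=gF$ and $\Sigma_v=gF_v$.
\end{proof}

\begin{prop}\label{P:a}
For each $v$, let $(a_v,h_v)$ be a solution of {\rm(\ref{E:main})} over $K_v$,
with $a_v=1$ for almost all $v$. Then there exist $v_0\notin S_0$ and
$a\in F^\times$ such that, for every $v\ne v_0$, there is a solution $(a,h'_v)$
over $K_v$ giving the same embedding as $(a_v,h_v)$.
\end{prop}

\begin{proof}
Choose a place of $F$ which does not split in $E$ and lies above some
$v_0\notin S_0$. By (N), there is $a\in F^\times$ such that
$a=a_v\sigma(y_v)y_v$ with $y_v\in E_v^\times$, for all $v\ne v_0$. Put
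$h'_v=h_vy_v$. Then $\tau(h'_v)h'_v=\tau(y_v)ga_vy_v=ga$.
\end{proof}

\section{Involutions of the second kind}\label{S:U}

In this section $\tau$ is of the second kind, and a bar denotes the nontrivial
automorphism of $L/K$.

\begin{prop}\label{P:U}
Let $v_0\notin S_0$. If a $\tau$-symmetric $s\in A^\times$ is a hermitian
square at every $v\ne v_0$, then it is a hermitian square.
\end{prop}

\begin{proof}[Proof of Theorem A{\rm(i)}]
By Lemma \ref{L:loc}(1), $g$ is a hermitian square at almost all $v$. So the
local solutions of (\ref{E:main}) can be chosen with $a_v=1$ for almost all
$v$. Take $a$ and $v_0$ as in Proposition \ref{P:a}. By Proposition \ref{P:U},
$ga$ is a hermitian square, and Proposition \ref{P:eq} gives an embedding.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:U}]
The element $\Nrd(s)\in K^\times$ is a norm from $L_v$ for all $v\ne v_0$,
hence a norm from $L$ by (N). By Lemma \ref{L:loc}(1), $s$ is a hermitian
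square at $v_0$ as well. We will find $r=\tau(x)sx$, with $x\in A^\times$,
which is a norm from $L[r]$ to $K[r]$. This will prove the proposition.

There is a series $f\in L[[X]]$ with $f\bar f=1+X$ and with positive radius of
convergence at every place. In characteristic $\ne2$ take $f=\sqrt{1+X}$. In
general take $f=1+\beta u$, where $\beta\in L$ satisfies $\beta+\bar\beta=1$
and $u\in XK[[X]]$ solves $u+\beta\bar\beta u^2=X$. Let $S\supset S_0$ be a
nonempty finite set such that, for $v\notin S$, $\Lambda_v$ is a $\tau$-stable
order and $s\in\Lambda_v^\times$.

\smallskip

\emph{Step 1. We can choose $r$ so that every $v$ satisfies one of the
following:}
\begin{enumerate}
\item[(a)] $v$ splits in $L$;
\item[(b)] $f(r-1)$ converges absolutely in $A_v$;
\item[(c)] $v\notin S$ and $r\in K_v^{\times2}\Lambda_v^\times$.
\end{enumerate}

For $v\in S$ pick $h_v\in A_v^\times$ with $\tau(h_v)sh_v=1$. By weak
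approximation, choose $h\in A$ close to these $h_v$ and such that the
polynomial $p(X)=\Nrd(X+h)\in L[X]$ is prime to $\bar p$. This is possible
because the resultant of $p$ and $\bar p$ is a polynomial function on the
$K$-space $A$ which does not vanish for $h\in L\setminus K$. Then $p$ has no
root in $K$, and we consider the invertible elements
\[
r=\tau(t+h)\,s\,(t+h),\qquad t\in K.
\]
If $v\in S$ and $|t|_v$ is small, then $r$ is close to $1$ and (b) holds. If
$v\notin S$ and $|t|_v$ is large, then $1+h/t\in\Lambda_v^\times$ and (c)
holds.

For almost all nonsplit $v$, condition (c) holds \emph{whatever $t$ is}. To see
this, write $\alpha p+\gamma\bar p=1$ with $\alpha,\gamma\in L[X]$. Let
$v\notin S$ be a nonsplit place such that $h\in\Lambda_v$ and $\alpha,\gamma,p$
have integral coefficients at $v$. If $|t|_v>1$, then
$1+h/t\in\Lambda_v^\times$. If $|t|_v\leqslant1$, then $p(t)$ and $\bar p(t)$
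are integral, and at least one is a unit. They are conjugate in the field
$L_v$, so both are units. Thus $t+h\in\Lambda_v$ has unit reduced norm, and so
lies in $\Lambda_v^\times$.

It remains to choose $t$, by weak approximation, small at $S$ and large at the
finitely many nonsplit places outside $S$ that we have excluded.

\smallskip

\emph{Step 2. This $r$ is a norm from $L[r]$.}

We have $L[r]=L\otimes_KK[r]$, with $\tau$ acting through the first factor. Let
$k$ be a residue field of $K[r]$, and $\rho$ the image of $r$ in $k$. For every
place $w$ of $k$, lying above $v$ say, $\rho$ is a norm from
$L\otimes_Kk_w$. In case (a) this algebra is split. In case (b), $r$ is already
the norm of $f(r-1)\in L_v[r]$. In case (c), the algebra is unramified and
$\rho$ is a square times a unit, since the elements of $\Lambda_v$ are integral
over $\cO_v$. By (N), or trivially if $L\otimes_Kk$ is split, $\rho$ is a norm
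from $L\otimes_Kk$.

The Chinese remainder theorem now gives $y\in L[r]$ with $r=\tau(y)y(1+\nu)$,
where $\nu\in K[r]$ is nilpotent. So $r$ is the norm of $yf(\nu)$.
\end{proof}

\section{Orthogonal involutions}\label{S:O}

In this section $\tau$ is orthogonal, $n=2m$ where $m=[F:K]$, and $A$ is either
$M_n(K)$ or $M_m(D)$, with $D$ a quaternion division algebra. The counterpart
of Proposition \ref{P:U} has an extra condition on reduced norms.

\begin{prop}\label{P:O}
Let $v_0$ be a finite place, and let $s\in A^\times$ be $\tau$-symmetric with
$\Nrd(s)=z^2$, $z\in K^\times$. Suppose that for every $v\ne v_0$ we have
$s=\tau(h_v)h_v$, where $h_v\in A_v^\times$, and that $\Nrd(h_v)=z$ whenever
$A_v$ is not split. Then $s$ is a hermitian square.
\end{prop}

To meet this condition, we attach to a solution $(a,h)$ of (\ref{E:main}) over
$K_v$ the element
\[
\omega=\Nrd(h)/N_{F/K}(a)\in K_v^\times.
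\]
Since $\Nrd(a)=N_{F/K}(a)^2$, we have $\omega^2=\Nrd(g)$.

\begin{lemma}\label{L:sign}
The element $\omega$ depends only on the embedding $\iota$ given by $(a,h)$,
and $\omega(\iota\circ\sigma)=(-1)^m\omega(\iota)$.
\end{lemma}

\begin{proof}
Fix $\delta\in E^\times$ with $\sigma(\delta)=-\delta$. Over an algebraic
closure of $K_v$, identify $\tau$ with transposition. The matrices
$\iota(\delta)$ and $ga\delta$ are skew-symmetric. As polynomials in $a$, the
Pfaffian $\Pf(ga\delta)$ and the product $\Pf(g\delta)N_{F/K}(a)$ have the same
square and the same nonzero value at $a=1$, so they are equal. Taking Pfaffians
in the identity $h^t\iota(\delta)h=ga\delta$, we get
\[
\omega=\Pf(g\delta)/\Pf(\iota(\delta)).
\]
The lemma follows, since $\Pf$ is homogeneous of degree $m$.
\end{proof}

\begin{proof}[Proof of Theorem A{\rm(ii)} and {\rm(iii)}]
The element $\Nrd(g)$ is a square in every $K_v$, so $\Nrd(g)=z^2$ with
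$z\in K^\times$. By Lemma \ref{L:loc}(2), the local solutions of (\ref{E:main})
can be chosen with $a_v=1$ for almost all $v$. Let $\iota_v$ be the
corresponding embeddings; then $\omega(\iota_v)=\pm z$. In case (iii), at each
of the finitely many places where $A_v$ is not split, replace $\iota_v$ by
$\iota_v\circ\sigma$ if necessary. As $m$ is odd, this achieves
$\omega(\iota_v)=z$ there. In case (ii) there are no such places.

Take $a$, $v_0$ and $h'_v$ as in Proposition \ref{P:a}. Then
$\Nrd(ga)=(zN_{F/K}(a))^2$, and $\Nrd(h'_v)=zN_{F/K}(a)$ whenever $A_v$ is not
split. By Proposition \ref{P:O}, $ga$ is a hermitian square, and Proposition
\ref{P:eq} gives an embedding.
\end{proof}

It remains to prove Proposition \ref{P:O}. A bar now denotes the canonical
involution of $D$, and $x^*=\bar x^t$ for a matrix $x$ over $D$.

\begin{lemma}\label{L:iso}
Let $P,Q\in\GL_m(D)$ be skew-hermitian, with $m\geqslant2$. If the forms $P$
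and $Q$ are isometric over $D_v$ for all $v\ne v_0$, then
$\varphi=P\perp(-Q)$ is isotropic.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is anisotropic. Choose $c\in K^\times$ which is a
nonsquare at $v_0$ and at the places where $D$ is not split, and is positive at
the other real places. By (B), $K(\sqrt c)$ splits $D$. So $D=M\oplus jM$, where
\[
M=K(i),\qquad i^2=c,\qquad j^2=b\in K^\times,\qquad ji=-ij.
\]
Write $\varphi=\varphi_1+j\varphi_2$ with $\varphi_1,\varphi_2$ taking values
in $M$. On the right $M$-space $D^{2m}$, the form $\varphi_1$ is
skew-hermitian and $\varphi_2$ is symmetric bilinear. Moreover $\varphi_2$ is
nondegenerate, because the values of $\varphi(\xi,\cdot)$ fill $D$ when
$\xi\ne0$. For $v\ne v_0$, the graph of a local isometry is totally isotropic
for $\varphi$, hence for $\varphi_2$, and has half the rank. Only one place of
$M$ lies above $v_0$, so $\varphi_2$ is hyperbolic by (Q).

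Thus $\varphi_2$ vanishes on an $M$-subspace of dimension $2m\geqslant4$.
Diagonalizing $\varphi=\varphi_1$ on this subspace, we find
$\varphi$-orthogonal vectors $\xi_1,\xi_2,\xi_3$ with
$\varphi(\xi_k,\xi_k)=i\lambda_k$, where $\lambda_k\in K^\times$. For $t\in K$
put
\[
\eta_1=\xi_1+\xi_2\,jt\lambda_1,\qquad \eta_2=\xi_2-\xi_1\,jt\lambda_2,\qquad
e=1+b\lambda_1\lambda_2t^2.
\]
The relations $ij+ji=0$ and $\bar\jmath\,ij=bi$ show that $\eta_1,\eta_2,\xi_3$
are orthogonal, with values $ie\lambda_1$, $ie\lambda_2$, $i\lambda_3$. If
$e\ne0$ they are independent, and on their $M$-span $i^{-1}\varphi(\xi,\xi)$ is
the $6$-dimensional quadratic form
\[
q=\langle e\lambda_1,e\lambda_2,\lambda_3\rangle\otimes\langle1,-c\rangle
\]
over $K$. At a real place where $c>0$ or $\lambda_1\lambda_2<0$, the form $q$
is indefinite. At any other real place $D$ is not split, so
$b\lambda_1\lambda_2<0$, and $e$ is positive for small $t$ and negative for
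large $t$. By weak approximation, choose $t$ so that $e\neq0$ and
$e\lambda_1\lambda_3<0$ at all these places. Then $q$ is isotropic by (Q), a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:O}]
If $A=M_n(K)$, write $\tau(x)=P^{-1}x^tP$ and apply (Q) to the quadratic forms
$P$ and $Ps$.

Let $A=M_m(D)$. Then $\tau(x)=P^{-1}x^*P$ with $P$ skew-hermitian, and $Q=Ps$
is skew-hermitian too. The hypotheses say that $\Nrd(Q)=z^2\Nrd(P)$, that
$h_v^*Ph_v=Q$ for $v\ne v_0$, and that $\Nrd(h_v)=z$ if $D_v$ is a division
algebra. We show by induction on $m$ that they force $P$ and $Q$ to be
isometric. This is the required conclusion.

Let $m=1$, so that $P$ and $Q$ are pure quaternions. Then $P$ and $Q/z$ have
the same square, so $u^{-1}Pu=Q/z$ for some $u\in D^\times$. If $D_v$ is split,
then $\Nrd(h_v)=\pm z$, and we can change the sign by composing with a
reflection. So we may assume that $\Nrd(h_v)=z$ for all $v\ne v_0$. Then
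$h_v^{-1}Ph_v=Q/z$, so $h_vu^{-1}$ lies in $K_v[P]$ and has norm $z/\Nrd(u)$.
By (N), $z/\Nrd(u)$ is the norm of some $y\in K(P)$. Now $h=yu$ satisfies
$\bar hPh=z\,h^{-1}Ph=Q$.

Let $m\geqslant2$. We first recall that, \emph{if $D_v$ is a division algebra,
every automorphism $h$ of the form $P$ over $D_v$ has reduced norm $1$} (cf.\
\cite[\S2.6]{K}). Indeed, $h$ and $h^{-1}=\tau(h)$ have the same reduced
characteristic polynomial, so its roots other than $\pm1$ occur in pairs
$\mu,\mu^{-1}$. The multiplicity of the root $-1$ is even, being twice the
$D_v$-dimension of $\ker(h+1)^{m}$. Consequently, at such a place $v\ne v_0$,
\emph{every} solution of $h^*Ph=Q$ has reduced norm $z$.

By Lemma \ref{L:iso}, $P$ and $Q$ represent a common nonzero value $x$. (If one
of them is isotropic, it represents all pure quaternions.) Changing bases, and
multiplying $z$ by the appropriate reduced norms, we may assume that
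\[
P=\langle x\rangle\perp P',\qquad Q=\langle x\rangle\perp Q'.
\]
Then $\Nrd(Q')=z^2\Nrd(P')$. By Witt cancellation \cite[Ch.\,7, \S9]{Sch}, for
each $v\ne v_0$ there is $h'_v$ with $h_v'^*P'h'_v=Q'$. If $D_v$ is a division
algebra, then $\Nrd(h'_v)=\Nrd(\mathrm{diag}(1,h'_v))=z$ by the previous
paragraph. By induction $P'$ and $Q'$ are isometric, and hence so are $P$ and
$Q$.
\end{proof}

\begin{remark}
The parity of $m$ was used only to make the signs $\omega(\iota_v)/z$ agree.
For arbitrary $m$, the proof shows that a global embedding exists if and only
if the local embeddings can be chosen so that this sign is the same at all
places where $A$ is not split. This corresponds to the Hasse principle for
oriented embeddings of fields in \cite{Lee,BLP1}. For even $m$ such a choice
need not exist, since the local-global principle can then fail
\cite[Remark 8.6]{PR}.
\end{remark}

\end{document}
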